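# Higher Steklov eigenvalues of regular polygons: sharp monotonicity and a polygonal Hersch–Payne–Schiffer inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R_N$ be the regular $N$-gon of perimeter $2\pi$. We prove that $\sigma_k(R_N)<\sigma_k(R_{N+1})$ for all $N\ge3$ and $1\le k\le N-1$, and that the inequality is reversed for $k=N$. We also prove that $R_N$ uniquely minimizes $1/\sigma_1+\dots+1/\sigma_k$ among simple polygons with at most $N$ sides and the same perimeter, once $N$ exceeds a fixed power of $2k$. This extremal property fails for $k=N-1$ and large $N$.

## 1. Introduction

Let $0=\sigma_0<\sigma_1\le\sigma_2\le\cdots$ be the eigenvalues of the Steklov problem $\Delta u=0$ in $\Omega$, $\partial_nu=\sigma u$ on $\partial\Omega$. Put
$$S_k(\Omega)=\sum_{j=1}^k\frac1{\sigma_j(\Omega)}.$$
All domains have perimeter $2\pi$ unless stated otherwise. Polygons are simple but need not be convex. For the unit disk, $\sigma_k(\mathbb D)=\lceil k/2\rceil$.

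**Known results.** Among simply connected domains the disk maximizes $\sigma_1$ (Weinstock [W]) and, more generally, minimizes every $S_k$ (Hersch, Payne and Schiffer [HPS]). For polygons the following is known.

- Cheng, Gui, Hu, Li and Yao [CGHLY] proved that $\sigma_1(R_N)<\sigma_1(R_{N+1})$ and that $\sigma_1(R_N)$ is double. They note that their nodal argument does not extend to higher eigenvalues.
- Cheng and Zhang [CZ] proved, with stability estimates, that $R_N$ uniquely maximizes $\sigma_1$ among polygons with at most $N$ sides, for every $N\ge3$. Triangles and convex quadrilaterals were treated independently by Davies and by Dong, Yang and Pan; see [CZ].
- Luo and Xie [LX] proved the fixed-area version for $N\ge5$.

These results all concern the first positive eigenvalue.

**New results.** We extend the monotonicity theorem to the first $N-1$ eigenvalues. This range cannot be enlarged, for any $N$.

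**Theorem 1.** *For every $N\ge3$,*
$$\sigma_k(R_N)<\sigma_k(R_{N+1})<\sigma_k(\mathbb D)\qquad(1\le k\le N-1),$$
*whereas $\sigma_N(R_N)>N/2>\sigma_N(R_{N+1})$. For $1\le r<N/2$, the eigenvalue $\sigma_{2r-1}(R_N)=\sigma_{2r}(R_N)$ has multiplicity exactly two. For even $N$, $\sigma_{N-1}(R_N)$ is simple.*

The second theorem is the polygonal form of the Hersch–Payne–Schiffer inequality. A Riemann map $f:\mathbb D\to P$ is *balanced* if $\int_{|z|=1}z|f'(z)|\,|dz|=0$. Such a map exists and is unique up to rotation [CZ, Lemma 2.1].

If $P$ is convex with exactly $N$ vertices, write its exterior angles as $2\pi(1+\eta_j)/N$. Write the arcs between consecutive prevertices of the balanced map as $2\pi(1+\xi_j)/N$, and set
$$\operatorname{dev}(P)=\min\Big\{1,\sum_j(\eta_j^2+\xi_j^2)\Big\}.$$
For all other polygons set $\operatorname{dev}(P)=1$. Thus $\operatorname{dev}(P)=0$ only for $R_N$.

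**Theorem 2.** *There are absolute constants $C_0,c>0$ such that, if $k\ge1$ and $N\ge(2k)^{C_0}$, every polygon $P$ with at most $N$ sides satisfies*
$$S_k(P)\ge S_k(R_N)+\frac{ck}{N^4}\operatorname{dev}(P).$$

By weak majorization, $R_N$ then minimizes $\sum_{j\le k}\Phi(1/\sigma_j)$ for every increasing convex $\Phi$. By the polygonal isoperimetric inequality, it does so at fixed area as well.

The case $k=1$ is the inequality of [CZ] for large $N$. To our knowledge every case $k\ge2$ is new. We do not compute $C_0$, so Theorem 2 makes no claim for small $N$.

In contrast with [HPS], some restriction on $k$ is necessary.

**Theorem 3.** *For all large $N$, $\;S_{N-1}(R_{\lceil 2N/3\rceil})<S_{N-1}(R_N)$.*

## 2. Preliminaries

Integrals and $L^p$ norms on the circle $\mathbb T$ use $d\theta/2\pi$. Matrix norms are Hilbert–Schmidt norms unless stated otherwise. The letters $c,C$ denote positive absolute constants, and $H_j=\sum_{i\le j}1/i$. Put
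$$\mathcal E(u)=\sum_m|m||\hat u(m)|^2,\qquad \|u\|_*^2=\sum_{m\ne0}\frac{|\hat u(m)|^2}{|m|}.$$

Let $P$ have exterior angles $2\pi\alpha_j$, so that $|\alpha_j|<1/2$ and $\sum\alpha_j=1$. Let $\zeta_j=e^{i\theta_j}$ be the prevertices. After a rotation of $P$, the Schwarz–Christoffel formula reads $f'=g^2$, where
$$g(z)=g_0\prod_j(1-\bar\zeta_jz)^{-\alpha_j}=\sum_{m\ge0}g_mz^m,\qquad g_0>0.$$
The weight $w=|g|^2$ on $\mathbb T$ has integral $1$. With $\nu=\sum\alpha_j\delta_{\theta_j}$ and $\hat\nu(m)=\sum\alpha_j\bar\zeta_j^m$, we have
$$w=g_0^2e^h,\qquad \hat h(0)=0,\qquad \hat h(m)=\hat\nu(m)/|m|.$$

The numbers $1/\sigma_j$, $j\ge1$, are the eigenvalues of the variance $\int|u|^2w-|\int uw|^2$ relative to $\mathcal E(u)$. Equivalently, they are the eigenvalues of the compact positive matrix
$$A_{ab}=\frac{\hat w(a-b)-\hat w(a)\overline{\hat w(b)}}{\sqrt{|ab|}},\qquad a,b\in\mathbb Z\setminus\{0\}.$$
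For the disk this is $A^0=\operatorname{diag}(1/|a|)$.

By [CGHLY, Lemma 3.1], the weight $w_N$ of $R_N$ has frequencies in $N\mathbb Z$, with $\hat w_N(\pm jN)=v_j$ and
$$(jN+1)v_j=\prod_{i=1}^j\frac{iN+1}{iN-1}=\exp\Big(\frac{2H_j}N+O(N^{-3})\Big).\tag{2.1}$$

We use the standard second-order perturbation formula. Let $D=\operatorname{diag}(d_a)$ be compact and positive. Suppose that its $n$ largest entries, indexed by $I$, exceed the others by at least $\delta$. If $E=E^*$ and $\|E\|\le\delta/10$, the $n$ largest eigenvalues of $D+E$ have sum
$$\sum_{a\in I}(d_a+E_{aa})+\sum_{a\in I,\,b\notin I}\frac{|E_{ab}|^2}{d_a-d_b}+O\Big(\frac{\|E\|^3}{\delta^2}\Big).\tag{2.2}$$
Indeed, in block notation the invariant subspace is the graph of a solution of $XD_1-D_2X=E_{21}+E_{22}X-XE_{11}-XE_{12}X$. The contraction principle gives $\|X\|\le2\|E\|/\delta$, and the sum equals $\operatorname{tr}(D_1+E_{11}+E_{12}X)$.

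## 3. Proof of Theorem 1

For $R_N$, the matrix $A$ splits according to residues modulo $N$. For $1\le r\le N-1$, let $1/\tau_r(N)$ be the top eigenvalue of the block
$$A^{(r)}_{ij}=\frac{v_{|i-j|}}{\sqrt{|r+iN||r+jN|}},\qquad i,j\in\mathbb Z.$$

**Step 1: $\tau_r(N)<r$ and $\tau_r(N)<\tau_r(N+1)$.** This is the Perron argument of [CGHLY]. The entries are positive, so the top eigenvalue is simple and has a strictly positive eigenvector. It therefore strictly exceeds the top eigenvalue of every finite principal submatrix, in particular $1/r$.

When $N$ increases by one, no entry increases, and by (2.1) the off-diagonal entries decrease. Testing the matrix for $N$ on the positive eigenvector for $N+1$ gives the second inequality.

**Step 2: $\tau_r=\tau_{N-r}$ and $\tau_1<\tau_2<\dots<\tau_{\lfloor N/2\rfloor}$.** Write $w_N(\theta)=W(N\theta)$. For $0<t<1$, define the compact operator $B_t:\ell^2\to L^2$ by $B_ty=W^{1/2}\sum_jy_j|t+j|^{-1/2}e^{ij\theta}$. Then $NA^{(r)}=B_{r/N}^*B_{r/N}$. Passing to the adjoint gives $N/\tau_r=\lambda(r/N)$, where
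$$\lambda(t)=\max_{\|u\|_2=1}\sum_j\frac{|\widehat{W^{1/2}u}(j)|^2}{|t+j|}.$$
Each function $1/|t+j|$ is strictly convex on $(0,1)$ and the maximum is attained, so $\lambda$ is strictly convex. Replacing $u$ by $e^{-i\theta}\bar u$ shows that $\lambda(t)=\lambda(1-t)$. Hence $\lambda$ is strictly decreasing on $(0,1/2]$.

**Step 3: $\sigma_N(R_N)>N/2$.** First consider an equilateral triangle with centre $0$, apothem $\varrho$ and a vertex on the positive axis. Differentiating on the side $\operatorname{Re}z=-\varrho$ shows that $\operatorname{Re}z^3-2\varrho^3$ is an eigenfunction with eigenvalue $1/\varrho$.

We claim that this is the least positive eigenvalue among rotation-invariant functions. The ratios $v_{j+1}/v_j$ increase and are less than $1$, so $v_{|i-j|}\ge v_{|i|+|j|}\ge v_{|i|}v_{|j|}$. Thus the residue-zero block of $A$ has nonnegative entries, and hence a nonnegative top eigenvector. Since $f$ is a positive multiple of $\int_0^z(1-\zeta^3)^{-2/3}d\zeta$, the eigenvector given by $\operatorname{Re}f^3$ is strictly positive. The two vectors are not orthogonal, which proves the claim.

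Now cut $R_N$ along its apothems into $N$ kites. Call the part of a kite's boundary lying on $\partial R_N$ its free boundary. By min–max, it suffices to bound the Rayleigh quotient on one kite, for functions with mean zero on the free boundary. We may treat separately functions that are odd or even about the axis of the kite. Half a kite is the triangle
$$0<x<l,\qquad 0<y<(l-x)\cot(\pi/N),\qquad l=\pi/N,$$
with free side $y=0$.

An odd function vanishes on the hypotenuse. Extend it by zero to the rectangle $(0,l)\times(0,l\cot\frac\pi N)$. The extension vanishes on the right and top sides, so by separation of variables its quotient is at least $\frac N2\coth(\frac\pi2\cot\frac\pi N)>\frac N2$.

Restrict an even function to the smaller triangle $y<(l-x)/\sqrt3$, which has the same free side. This is one sixth of an equilateral triangle with apothem $l/\sqrt3$. By reflection and the claim, the quotient is at least $\sqrt3/l>N/2$.

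**Step 4: conclusion.** By Steps 1 and 2, the $N-1$ eigenvalues $\tau_r$ lie below $N/2$. By Step 3 they are all the positive eigenvalues there. Hence
$$\sigma_k(R_N)=\tau_{\lceil k/2\rceil}(N)\qquad(1\le k\le N-1).$$
This gives the monotonicity and the multiplicities.

Finally, $\sigma_N(R_{N+1})=\tau_r(N+1)$ with $r=\lceil N/2\rceil$. For even $N$ this is less than $N/2$ by Step 1. For odd $N$, the principal submatrix at the frequencies $\pm r$ has top eigenvalue $(1+1/N)/r=2/N$, and Step 1 applies again. ∎

## 4. Proof of Theorem 3

Let $k=N-1$. For $r<N/2$, the submatrix of $A^{(r)}$ at the frequencies $r$ and $r-N$ has diagonal gap $\delta=\frac{N-2r}{r(N-r)}$ and off-diagonal entry $b=\frac1{(N-1)\sqrt{r(N-r)}}\le\delta$. Its top eigenvalue is at least $1/r+b^2/(2\delta)$. By Section 3,
$$S_k(R_N)-S_k(\mathbb D)\ge\sum_{1\le r<N/2}\frac1{(N-1)^2(N-2r)}\ge\frac{c\log N}{N^2}.$$

Now let $A$ be the matrix of $R_n$, with $n=\lceil2N/3\rceil$, and put $s=\lceil k/2\rceil=3n/4+O(1)$. We have $S_k(R_n)\le k/s+\operatorname{tr}(A-1/s)_+$, and the corresponding relation for the disk is an equality. The residue-zero block has operator norm $1/n+O(n^{-2})<1/s$ and contributes nothing.

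For $1\le r\le n/2$, the largest diagonal entries of the block $\pm r$ are $1/r$, $1/(n-r)$ and $1/(n+r)$. By (2.1), its off-diagonal part satisfies $\|E\|^2\le C/(rn^3)$. So for large $n$ the block has either exactly one eigenvalue above $1/s$, and then $r\le3n/8$, or exactly two, and then $r\ge n/8$. In both cases the corresponding gap in the diagonal is at least $c/r$.

By (2.2), the contribution of this block to the trace exceeds that of its diagonal by at most $Cn^{-3}$. Summing over the blocks gives $S_k(R_n)-S_k(\mathbb D)\le CN^{-2}$. ∎

## 5. Theorem 2: reduction to a quadratic form

We have $S_{2r-1}\ge\frac12(S_{2r-2}+S_{2r})$, where $S_0=0$, with equality for $R_N$ by Theorem 1. So it suffices to treat $S:=S_{2r}$.

Suppose that Theorem 2 is false. Then there is a sequence of triples $(r,N,P)$ with $N\to\infty$, $r=N^{o(1)}$ and
$$S(P)-S(R_N)<o(1)\,rN^{-4}\operatorname{dev}(P).\tag{H}$$
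Limits are taken along this sequence, and each $P$ carries its balanced map, so that $\hat w(1)=0$. We write $X\lesssim Y$, or $X=\tilde O(Y)$, if $|X|\le(2r\log N)^CY$. Such factors are $N^{o(1)}$.

Sections 5–7 show that $P$ is convex and nearly regular. Section 8 then contradicts (H).

**Lemma 4.** *If $\hat w(1)=0$, then $S(P)-S(\mathbb D)\ge\frac18\|w\|_*^2$.*

*Proof.* Put $\lambda_j=1/\sigma_j(P)$ and $\lambda_j^0=1/\lceil j/2\rceil$. On the mean-zero functions in $L^2(w)$, define $Bu=(\widehat{wu}(a)/\sqrt{|a|})_{a\ne0}$, and let $J=\operatorname{diag}(\operatorname{sgn}a)$. Then $BB^*=A$. Also $B^*JB$ is the inverse of $-i\,d/ds$, where $ds=w\,d\theta$, so its singular values are the $\lambda_j^0$. (This is the conjugate-function idea of [HPS].)

Horn's inequality $\prod_{j\le n}s_j(XY)\le\prod_{j\le n}s_j(X)s_j(Y)$ for singular values [H] now shows that the numbers $x_j=\log(\lambda_j/\lambda_j^0)$ have nonnegative partial sums. Summation by parts gives $\sum_{j\le2r}\lambda_j^0x_j\ge\frac12(x_1+x_2)$. Since $e^x-1-x\ge0$,
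$$S(P)-S(\mathbb D)=\sum_{j\le 2r}\lambda_j^0(e^{x_j}-1)\ge\tfrac12(\lambda_1+\lambda_2-2).$$

Next we use a two-vector version of a moment bound in [CZ]. Let $A_{11}$ be the submatrix at the frequencies $\pm1$, and let $A_{21}$ be the rest of these two columns. Balance gives $\operatorname{tr}A_{11}=2$. Taking the trace of $A$ on the span of the columns $\pm1$ of $A^{1/2}$, we get
$$\lambda_1+\lambda_2\ge\operatorname{tr}A_{11}^{-1}(A_{11}^2+A_{21}^*A_{21})\ge2+\tfrac12\|A_{21}\|^2\ge2+\sum_{m\ge1}\frac{|\hat w(m)|^2}{m+1}.$$
The last sum is at least $\frac14\|w\|_*^2$. ∎

Define $c_1=1$ and, for $m\ge2$,
$$c_m=\sum_{0<|a|\le r<|a+m|}\frac1{|a+m|-|a|}-\frac{\mathbf 1_{m\le r}}m.$$
Then $c_m=1-1/m$ for $2\le m\le r$, and $c_m\ge r/m$ for $m>r$. Moreover
$$c_m=\sum_{a=1}^r\Big(\frac1m+\frac1{m-2a}\Big)\qquad(m>2r).\tag{5.1}$$
In all cases $1/m\le c_m\lesssim1/m$. Put $Q(u)=\sum_{m\ne0}c_{|m|}|\hat u(m)|^2$, and let $Q'$ be the part with $|m|\le N^5$. For any polygonal weight, balanced or not, put
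$$F(w)=S(P)-S(\mathbb D)+2|\hat w(1)|^2.$$

**Lemma 5.** *If $\|w\|_*\lesssim N^{-3/2}$, then $F(w)\ge Q'(w)-\tilde O(N^{-9/2})$. If also $\|w\|_2\le C$, then $F(w)=Q(w)+\tilde O(N^{-9/2})$.*

*Proof.* Compress $A$ to $|a|\le2N^5$. This can only lower the eigenvalues. Since $\sum_{a\ne0,-m}|a(a+m)|^{-1}\le C\log(2|m|)/|m|$, the compression of $A-A^0$ has norm $\tilde O(N^{-3/2})$. Its rank-one part has norm $\tilde O(N^{-3})$.

Apply (2.2) with $\delta=1/(r(r+1))$. The diagonal terms give $S(\mathbb D)-\sum_{0<|a|\le r}|\hat w(a)|^2/|a|$. Up to $\tilde O(N^{-9/2})$, the second-order terms give
$$\sum_{0<|a|\le r<|b|\le2N^5}\frac{|\hat w(b-a)|^2}{|b|-|a|}.$$
Collecting terms by $m=b-a$ proves the first claim. If $\|w\|_2\le C$, the frequencies above $N^5$ contribute $\tilde O(N^{-5})$ to $\|A-A^0\|^2$, so no compression is needed. ∎

By (2.1), Lemma 5 applies to $w_N$, and $Q(w_N)\lesssim N^{-3}$. So (H) and the two lemmas give
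$$\|w\|_*\lesssim N^{-3/2},\qquad Q'(w)\le Q(w_N)+o(rN^{-4}).\tag{5.2}$$

## 6. Two identities

### A linear programming identity

The following construction is in the spirit of Cohn and Kumar [CK]. For $t>0$, put $\rho=e^{-t/N}$ and
$$\phi(z)=\frac{(1-\rho)(1-z^N)}{N(1-\rho z)(1-z)}=\frac1N\sum_{a\ge0}\kappa_az^a.$$
Then $0<\kappa_a\le1$ and $\sum\kappa_a=N$. For $a\ge N$ we have $\kappa_a=(1-\rho^N)\rho^{a-N+1}$. The Fourier coefficients of $N|\phi|^2$ are
$$\gamma_t(m)=\frac1N\sum_a\kappa_a\kappa_{a+|m|}=\frac{1-\rho}{1+\rho}\sum_{|l|<N}\Big(1-\frac{|l|}N\Big)\rho^{|m-l|}\in(0,1].$$
Since $\phi$ vanishes at the $N$-th roots of unity other than $1$, we have $\sum_j\gamma_t(jN)=1$. With $\beta_t=\frac{2\sinh^2(t/2)}{N\sinh(t/N)}$ and $m\ge0$,
$$\beta_t\rho^m-\gamma_t(m)=\frac{1-\rho}{1+\rho}\sum_{m<l<N}\Big(1-\frac lN\Big)(\rho^{m-l}-\rho^{l-m})\ge0.\tag{6.1}$$
This vanishes for $m\ge N$. It is at least $c$ when $m\le3N/4$ and $t\in[1,2]$.

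For a real distribution $\mu$ with $\hat\mu(0)=1$, define
$$T_t(\mu)=\big(\sqrt{\kappa_a\kappa_b}\,\hat\mu(a-b)\big)_{a,b\ge0},$$
$$X_t(\mu)=\|T_t(\mu)\|^2-N=N\Big(\sum_m\gamma_t(m)|\hat\mu(m)|^2-1\Big).$$

Let $q_m=c_m/(m+\iota)^2$, where $\iota\in\{0,1\}$. By (5.1), for $m>2r$,
$$q_m=\frac r{N^3}\int_0^\infty\rho^m\omega(t)\,dt,\qquad\text{where } t^2e^{-t/N}\le\omega(t)\le t^2e^{2rt/N}.\tag{6.2}$$
Set $G_m=rN^{-3}\int_0^\infty\gamma_t(m)\,\omega/\beta_t\,dt$. Then $G_m\le CrN^{-3}$. By (6.1), $G_m\le q_m$ for $m>2r$, with equality for $m\ge N$.

The lower bounds on $c_m$ give $G_m\le q_m/2$ for $m\le cN$. For $cN<m\le3N/4$, (6.1) gives $q_m-G_m\ge c'rN^{-3}$. Hence
$$q_m\ge G_m\quad(m\ge1),\qquad q_m-G_m\ge c\,(q_m+rN^{-3})\quad(1\le m\le3N/4).\tag{6.3}$$
Extend $q$ and $G$ evenly. Integrating the formula for $X_t$ gives
$$\sum_{m\ne0}q_m|\hat\mu(m)|^2-\sum_{j\ne0}q_{jN}=\sum_{m\ne0}(q_m-G_m)|\hat\mu(m)|^2+\frac r{N^4}\int_0^\infty X_t(\mu)\frac\omega{\beta_t}dt.\tag{6.4}$$

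For a convex $N$-gon with parameters $x=(\eta,\xi)$ and Euclidean norm $|x|$,
$$X_t(\nu)=\sum_j\eta_j^2+N^2\sum_{i\ne j}\alpha_i\alpha_j|\phi(\zeta_i/\zeta_j)|^2\ge0.$$
If $t\in[1,2]$ and $-1<\xi_j\le1/2$, then $|\phi(\zeta_{j+1}/\zeta_j)|\ge c|\xi_j|$. Therefore
$$X_t(\nu)\ge c|x|^2\qquad\text{if }t\in[1,2]\text{ and }\max_j\xi_j\le\tfrac12.\tag{6.5}$$

### An identity for arbitrary polygons

From now on $\mu$ is defined by $\hat\mu(m)=(1+|m|)\hat w(m)$. Write $p_m=|\hat\mu(m)|^2$, $T=T_t(\mu)$ and $X_t=X_t(\mu)$.

For $\zeta\in\mathbb T$, let $e_\zeta=(\sqrt{\kappa_a}\,\bar\zeta^a)_{a\ge0}$, so that $\|e_\zeta\|^2=N$. Let $n\le N$ be the number of convex vertices of $P$. Let $\Theta$ be the rank-$n$ orthogonal projection onto the span of the $e_{\zeta_j}$ with $\alpha_j>0$. The function
$$K(\zeta)=1-\|\Theta e_\zeta\|^2/N$$
is smooth and nonnegative, and it vanishes at the convex prevertices. Extend it harmonically to $\mathbb D$.

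**Lemma 6.** *We have $X_t=D_t+2N\Gamma_t$, where*
$$D_t=\|T-\Theta\|^2+N-n\ge0,\qquad\Gamma_t=\frac2\pi\int_{\mathbb D}|g'|^2K\,dA\ge0.$$

*Proof.* We first prove a form of the boundary phase identity of [CZ]. With $s=|z|$, we have $(1+s\partial_s)|g|^2=|g|^2\sum_j\alpha_j\operatorname{Re}\frac{\zeta_j+z}{\zeta_j-z}$. Green's formula gives
$$\int_{|z|=s}|g|^2(1+s\partial_s)K\,\frac{d\theta}{2\pi}=\sum_j\alpha_j\int_{|z|=s}K|g|^2\operatorname{Re}\frac{\zeta_j+z}{\zeta_j-z}\,\frac{d\theta}{2\pi}-\frac2\pi\int_{|z|<s}|g'|^2K\,dA.$$
The function $K|g|^2$ is continuous on $\overline{\mathbb D}$ and vanishes at every prevertex. At a convex one this holds because $K=O(|z-\zeta_j|)$ and $2\alpha_j<1$. At a reflex one, $g$ vanishes. Letting $s\to1$ therefore gives $\langle\mu,K\rangle=-\Gamma_t$.

For $u\in\ell^2$ we have $\langle Tu,u\rangle=\langle\mu,|\langle u,e_\zeta\rangle|^2\rangle$. Summing over an orthonormal basis of the range of $\Theta$ gives $\operatorname{tr}\Theta T=N\langle\mu,1-K\rangle=N(1+\Gamma_t)$. Expanding $\|T-\Theta\|^2$ proves the lemma. ∎

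For $u\in\ell^2$, put $u^\theta=(u_ae^{-ia\theta})_a$. Cauchy–Schwarz along each diagonal of $T-\Theta$ gives
$$\big\|\langle(T-\Theta)u^\theta,u^\theta\rangle\big\|_2^2\le X_t\sum_a|u_a|^4.\tag{6.6}$$
The choice $u_a=\sqrt{\kappa_a/N}$ yields
$$\Big\|K-1+\sum_m\gamma_t(m)\hat\mu(m)e^{im\theta}\Big\|_2^2\le X_t/N.\tag{6.7}$$

## 7. The competitor is convex and nearly regular

Let $\Pi$ be the projection onto the frequencies $0<|m|\le3N/4$.

**Proposition 7.** *Under (H), $P$ is eventually a convex $N$-gon. Moreover $|x|\to0$ and $\|\Pi h\|_*\lesssim N^{-2}$.*

**Step 1: an upper bound.** Take $\iota=1$, so that $Q(w)=\sum_{m\ne0}q_mp_m$. Repeat the derivation of (6.4), discarding the part $t<1/N$ of the integral. This lowers $\sum_{j\ne0}G_{jN}$ by $O(rN^{-5})$. It also makes the frequencies above $N^5$ exponentially negligible, since $p_m\le(1+|m|)^2$.

By (2.1) and (5.1),
$$Q(w_N)-\sum_{j\ne0}q_{jN}=2\sum_{j\ge1}q_{jN}\big((jN+1)^2v_j^2-1\big)=\frac r{N^4}\Big(16\sum_{j\ge1}\frac{H_j}{j^3}+o(1)\Big).$$
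So (5.2) gives
$$\frac{N^4}r\sum_{m\ne0}(q_m-G_m)p_m+\int_{1/N}^\infty X_t\frac\omega{\beta_t}dt\le16\sum_{j\ge1}\frac{H_j}{j^3}+o(1).\tag{7.1}$$
Steps 2–4 show that $\Gamma_t$ accounts for the whole right side.

**Step 2: linearization.** By (7.1), some $t\in[1,2]$ has $X_t\le C$. Put $L=N^{2/3}$. On the circle $|z|=e^{-1/L}$, (6.7) and (5.2) give
$$|K(z)-1+\gamma_t(0)|\le CL^2\|w\|_*+C\sqrt{L/N}=o(1).$$
Also $1-\gamma_t(0)=2\beta_t/(e^t-1)\ge c$. By the maximum principle, $K\ge c\min\{1,L\log(1/|z|)\}$ in $\mathbb D$. Hence
$$\sum_{m\ge1}\min(m,L)|g_m|^2\le C\Gamma_t\le C/N.$$

Write $g=g_0+g^\flat+g^\sharp$, where $g^\flat$ contains the frequencies $1\le m\le L$. Then $g_0\to1$, $\|g^\flat\|_\infty\to0$ and $\|g^\sharp\|_2^2\le CN^{-5/3}$. Projecting $w=|g|^2$ onto these frequencies gives
$$g_0\|g^\flat\|_2\le\sqrt L\,\|w\|_*+o(1)\big(\|g^\flat\|_2+\|g^\sharp\|_2\big)+\sqrt L\,\|g^\sharp\|_2^2.$$
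Thus $1-g_0^2=\|g-g_0\|_2^2\le CN^{-5/3}$. The function $w-1-\log w$ is nonnegative and has integral $-\log g_0^2$. We conclude that
$$|\hat w(m)-g_m|+|\hat w(m)-\hat h(m)|\le CN^{-5/3}\qquad(m\ge1).\tag{7.2}$$

**Step 3: frequency concentration.** We have
$$\sum_{m\ge1}\rho^mp_m-\frac1{e^t-1}=\frac{X_t}{2N\beta_t}+\sum_{m\ge1}\Big(\rho^m-\frac{\gamma_t(m)}{\beta_t}\Big)p_m.$$
All terms on the right are nonnegative. Those with $m\le2r$ sum to $\tilde O(N^{-3})$ by (5.2). The others tend to zero in $L^1_{\rm loc}(0,\infty)$ by (7.1). Since $\sum_{m\ge1}\rho^mp_m$ is monotone in $t$, it tends to $1/(e^t-1)$ for every $t>0$. The continuity theorem for Laplace transforms gives
$$\sum_{m\ge1}p_m\delta_{m/N}\longrightarrow\sum_{j\ge1}\delta_j$$
against continuous, exponentially decaying functions on $[0,\infty)$.

Put $\mu_j=\sum_{|m-jN|<N/2}\hat\mu(m)e^{im\theta}$. Then $\mu_0\to1$ in $L^2$ and $\|\mu_j\|_2\to1$. For continuous, exponentially decaying $\chi$,
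$$\sum_m\chi(m/N)\hat\mu(m)e^{im\theta}=\sum_j\chi(j)\mu_j+o(1)\quad\text{in }L^2,\tag{7.3}$$
with uniformly small tails. The same holds for the multiplier $\gamma_t(m)$ with $t$ fixed. Indeed, it is at most $\beta_t\rho^{|m|}$, and it is a Riemann sum for a continuous function of $m/N$.

**Step 4: convexity.** Put $\bar\beta_t=\lim\beta_t$. We claim that, for each $t>0$,
$$\liminf\,(X_t-\tfrac12D_t)\ge8\bar\beta_t\sum_{j\ge1}H_je^{-jt}.\tag{7.4}$$
Pass to a subsequence realizing the lower limit. Since $X_t-\frac12D_t\ge\frac12X_t$, we may assume that $X_t$ is bounded. Regard the $\mu_j$ as random variables on $\mathbb T$. After a further extraction they converge jointly in law to a sequence $(Z_j)$ with $Z_0=1$.

Given $b_1,\dots,b_J\in\mathbb C$, set $u_a=b_j/\sqrt{N\kappa_a}$ for $jN\le a<(j+1)N$, and $u_a=0$ outside these ranges. Then $\sum|u_a|^4=O(1/N)$. By (6.6), and (7.3) applied to tent functions,
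$$\sum_{j,l}\bar b_jb_l\,\mu_{j-l}=\langle\Theta u^\theta,u^\theta\rangle+o(1)\quad\text{in }L^2.$$
The first term on the right is nonnegative, so $(Z_j)$ is almost surely positive definite.

The choices $b=(1,\pm1)$ and $(1,\pm i)$ show that $|\mu_1|\le2$ up to an error tending to zero in $L^2$. So $|\mu_1|^2$ is uniformly integrable and $\mathbb E|Z_1|^2=1$. As $|Z_1|\le1$, we get $|Z_1|=1$, and Herglotz's theorem gives $Z_j=Z_1^j$. Also $\mathbb EZ_j=\lim\int\mu_j=0$ for $j\ne0$, so $Z_1$ is uniform on the circle.

Fix $y>0$ and let $z=e^{-y/N+i\theta}$. By (7.2) and (5.2), $zg'(z)=\sum_{m\ge1}\hat\mu(m)z^m+o(1)$ in $L^2$. By (6.7) and (7.3), the pair $(zg'(z),K(z))$ therefore converges in law to
$$\Big(\sum_{j\ge1}e^{-jy}Z_1^j,\ \ \bar\beta_t\sum_{j\ne0}e^{-|j|t}\big(1-e^{-|j|y}Z_1^j\big)\Big).$$
Now $2N\Gamma_t=8\int_0^\infty\int|zg'|^2K\,\frac{d\theta}{2\pi}\,dy$, and the integrand is nonnegative. Fatou's lemma gives
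$$\liminf2N\Gamma_t\ge16\bar\beta_t\sum_{j\ge1}e^{-jt}\int_0^\infty\frac{1-e^{-2jy}}{e^{2y}-1}dy=8\bar\beta_t\sum_{j\ge1}H_je^{-jt}.$$
This proves (7.4).

The integral of the right side of (7.4) against $t^2dt/\bar\beta_t$ is exactly $16\sum H_j/j^3$. Fatou's lemma in (7.1) therefore yields
$$\frac{N^4}r\sum_{m\ne0}(q_m-G_m)p_m\to0,\qquad\int_1^2D_t\,dt\to0.$$
Thus $n=N$ eventually, so $P$ is a convex $N$-gon. Using (6.3), we also obtain, for a suitable $t=t_N\in[1,2]$,
$$\|\Pi w\|_*\lesssim N^{-2},\qquad\sum_{1\le m\le3N/4}p_m=o(1/N),\qquad\|T-\Theta\|\to0.\tag{7.5}$$

**Step 5: the parameters.** We use the Erdős–Turán inequality in the form of [M, Chapter 1, Theorem 1], which extends to probability measures by approximation. For an arc $I$ of normalized length $|I|$, it gives
$$\big|\nu(I)-|I|\big|\le\frac4{3N}+C\sum_{1\le m\le3N/4}\Big(\frac1N+\min\Big\{|I|,\frac1m\Big\}\Big)|\hat\nu(m)|.\tag{7.6}$$
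Let $V$ be the mean-zero function with $\hat V(m)=\hat\nu(m)/(im)$. It has slope $-1$ and jumps $2\pi\alpha_j$, and $\hat h(m)=i\operatorname{sgn}(m)\hat V(m)$. By (7.6),
$$\|V\|_\infty\le\frac CN+C\sum_{1\le m\le3N/4}|\hat h(m)|.\tag{7.7}$$
M. Riesz's theorem gives $\|h\|_p\le Cp\|V\|_\infty$ for $p\ge2$. So for small $\|V\|_\infty$ we may expand $w=e^h/\int e^h$:
$$w=1+h+\tfrac12\Big(h^2-\int h^2\Big)+O_{L^2}(\|V\|_\infty^3).\tag{7.8}$$

By (7.2), (7.5) and (7.7), $\|V\|_\infty\le CN^{-2/3}$. Using (7.8) in place of (7.2) gives $\|V\|_\infty\le\tilde O(1/N)+C\sqrt N\|V\|_\infty^2$, and hence $\|V\|_\infty\lesssim1/N$. Therefore
$$\|w-1\|_2\lesssim N^{-1},\qquad\|w-1-h\|_2\lesssim N^{-2},\qquad\|\Pi h\|_*\lesssim N^{-2}.$$

For $m\ne0$ we have $\hat\mu(m)-\hat\nu(m)=\hat w(m)+|m|(\hat w-\hat h)(m)$. So (7.5) implies
$$\sum_{1\le m\le3N/4}|\hat\nu(m)|\to0,\qquad\|T_t(\nu)-\Theta\|\to0.$$
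By the first limit and (7.6), every arc with $|I|=3/(2N)$ contains a prevertex. Thus $\xi_j\le1/2$ for all $j$. Since $\operatorname{tr}\Theta T_t(\nu)=N$, the second limit says that $X_t(\nu)\to0$. Now (6.5) gives $|x|\to0$. ∎

## 8. Local analysis

Let $x=(\eta,\xi)$ now range over real vectors with $\sum\eta_j=\sum\xi_j=0$ and $|x|\le1/2$. With $\theta_0=0$, each $x$ defines $w_x$, $h_x$ and $V_x$. We do not require $w_x$ to be balanced. Let $\psi$ be the piecewise affine circle map sending $2\pi j/N$ to $\theta_j$. Its slopes are $1+\xi_j$. Put
$$d(x)=|x|+N^2\|\Pi h_x\|_*,\qquad\mathcal R(x)=F(w_x)-Q(h_x).$$
Equations (6.3)–(6.5), applied to $\nu$ with $\iota=0$, give
$$Q(h_x)-Q(h_0)\ge c\|\Pi h_x\|_*^2+crN^{-4}|x|^2.\tag{8.1}$$
We must show that $\mathcal R(x)-\mathcal R(0)$ is smaller than this. We will use Douglas's formula
$$\mathcal E(u)=\iint\frac{|u(\theta)-u(\theta')|^2}{4\sin^2((\theta-\theta')/2)}.$$

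**Lemma 8.** *There is a norm $\|x\|_\sharp\ge|x|$ such that $d(x)\lesssim\|x\|_\sharp\lesssim d(x)$ for $|x|\le1/2$.*

*Proof.* On the cell $(\theta_j,\theta_{j+1})$, put $Y=\frac12(\theta-\theta_j)(\theta_{j+1}-\theta)$. Then $V_x=Y'+B$, where $B$ is a mean-zero step function with jumps $\frac{2\pi}N(\eta_j-\frac12\xi_{j-1}-\frac12\xi_j)$. So $B\circ\psi$ is linear in $x$ modulo constants. Define $\|x\|_\sharp=|x|+N^2\|B\circ\psi\|_*$.

Let $\mathcal M$ be the centred moving average over a window of length $2\pi/N$. Each window meets a bounded number of cells. On the window, $Y$ differs from a translate of the regular profile by at most $CN^{-2}\sum|\xi_j|$, summed over those cells. Hence $\|\mathcal MY-\text{const}\|_2\le CN^{-5/2}|x|$. The formula for the jumps gives $\|B-\mathcal MB\|_2\le CN^{-3/2}|x|$.

The multiplier $\sin(\pi m/N)/(\pi m/N)$ of $\mathcal M$ is bounded away from $0$ for $|m|\le3N/4$, and away from $1$ otherwise. So $\|\Pi Y'\|_*+\|B-\Pi B\|_*\le CN^{-2}|x|$. Since $\|\Pi h_x\|_*=\|\Pi V_x\|_*$, it follows that $d(x)\asymp|x|+N^2\|B\|_*$.

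It remains to compare $B$ with $B\circ\psi$. Let $u$ be $B$ times the unit tent function on each cell. Then $\int Bu=\frac12\|B\|_2^2$ and $\mathcal E(u)\le CN\|B\|_2^2$, so
$$\|B\|_2\le C\sqrt N\|B\|_*.\tag{8.2}$$
Douglas's formula and duality give $\|\psi'\cdot B\circ\psi\|_*\le C\|B\|_*$. The function $e=(\psi'-1)B\circ\psi$ satisfies $\|e\|_1\le CN^{-1/2}\|B\|_2$ and $\|e\|_2\le C\|B\|_2$. Thus
$$\|e\|_*^2\le C\log N\,\|e\|_1^2+\|e\|_2^2/N\lesssim\|B\|_*^2.$$
This proves $\|B\circ\psi\|_*\lesssim\|B\|_*$. The same argument with $\psi^{-1}$ proves the converse. ∎

**Lemma 9.** *If $|x|\le1/2$ and $d(x)\lesssim1$, then $\mathcal R(x)-\mathcal R(0)=\tilde O(N^{-9/2})$.*

*Proof.* Drop the subscript $x$. By (7.7), $\|V\|_\infty\lesssim1/N$. Hence $\|h\|_4\lesssim1/N$ and $\|h\|_*\lesssim N^{-3/2}$. Write $Q(\cdot,\cdot)$ for the bilinear form of $Q$. By (7.8) and Lemma 5,
$$\mathcal R(x)=Q(h,h^2)+\tfrac14Q(h^2)+\tilde O(N^{-9/2}).$$

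Let $Z=\exp(iN\psi^{-1})$. For every $x$ this function is uniformly distributed on the circle. For $j\ne0$, Parseval's identity gives
$$\sum_m\Big|\frac m{jN}-1\Big|^2|\widehat{Z^j}(m)|^2=\|(\psi^{-1})'-1\|_2^2\le\frac CN.$$
So if a multiplier $\chi$ satisfies $|\chi(m)-\chi(jN)|\lesssim|m/(jN)-1|$, it maps $Z^j$ to $\chi(jN)Z^j+\tilde O_{L^2}(N^{-1/2})$. This applies to $\operatorname{sgn}m$, to $\Pi$, and, by (5.1), to $\chi_1(m)=Nc_{|m|}\mathbf 1_{|m|>3N/4}$.

By (8.2), $\|B\|_2\lesssim N^{-3/2}$. Therefore $V=V_0\circ\psi^{-1}+\tilde O_{L^2}(N^{-3/2})$, where $V_0=\sum_{j\ne0}e^{ijN\theta}/(ijN)$. Applying $i\operatorname{sgn}m$ gives
$$Nh=\Psi(Z)+\tilde O_{L^2}(N^{-1/2}),\qquad\Psi(Z)=\sum_{0<|j|\le N}\frac{Z^j}{|j|}.$$
Hence $N^2h^2=\Psi(Z)^2+\tilde O_{L^1}(N^{-1/2})$. The coefficients of $\Psi^2$ have sum $\tilde O(1)$, so $\widehat{h^2}(m)=\tilde O(N^{-5/2})$ for $0<|m|\le3N/4$. Together with $\|h^2\|_2\lesssim N^{-2}$, this gives $Q(h^2)\lesssim N^{-5}$ and $Q(\Pi h,h^2)\lesssim N^{-9/2}$.

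Finally, applying $\chi_1$,
$$N^4Q(h-\Pi h,h^2)=\int\Psi(Z)^2\sum_{0<|j|\le N}\frac{\chi_1(jN)}{|j|}Z^j+\tilde O(N^{-1/2}).$$
The integral does not depend on $x$. ∎

**Lemma 10.** *The function $\mathcal R$ extends holomorphically to complex $x$ with $\sum\eta_j=\sum\xi_j=0$ and $\|x\|_\infty<s_0:=c/r^2$. There $|\mathcal R|\le N^2$. Its differential at $0$ vanishes.*

*Proof.* Let $\|x\|_\infty\le\epsilon$, with $\epsilon$ small. The ratio
$$J(\theta,\theta')=\frac{\sin\frac12(\psi(\theta)-\psi(\theta'))}{\sin\frac12(\theta-\theta')}$$
is holomorphic in $x$ and equals $1+O(\epsilon)$. Pulling back by $\psi$ multiplies the Douglas kernel by $\psi'(\theta)\psi'(\theta')J^{-2}=1+O(\epsilon)$. With $\theta_j^0=2\pi j/N$, we also have
$$h_x\circ\psi=-2\sum_j\alpha_j\Big(\log\big|2\sin\tfrac12(\theta-\theta_j^0)\big|+\log J(\theta,\theta_j^0)\Big).$$
By the arithmetic–geometric mean inequality,
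$$|e^{h_x\circ\psi}|\le Ce^{h_0}\,\frac1N\sum_j|\sin\tfrac12(\theta-\theta_j^0)|^{-2\epsilon}.$$
So $e^{h_x\circ\psi}$ is a uniformly bounded holomorphic $L^2$-valued function on a fixed $\ell^\infty$ ball. By the Schwarz lemma, the normalized pulled-back weight is $w_N+O_{L^2}(\epsilon)$.

Since $H^{1/2}\subset L^4$, the operator representing the pulled-back variance relative to the pulled-back energy is holomorphic in $x$. It lies within $O(\epsilon)+\tilde O(N^{-3/2})$ of $A^0$ in operator norm. For $\epsilon\le c/r^2$, its top $2r$ eigenvalues stay separated from the rest. Their sum is therefore holomorphic and $O(r)$. The term $|\hat w(1)|^2=\hat w(1)\hat w(-1)$ also extends, and is bounded.

Next, $Q(h_x)=\sum_{i,j}\alpha_i\alpha_j\mathcal K(\theta_i-\theta_j)$, where $\mathcal K(\theta)=\sum_{m\ne0}q_me^{im\theta}$ and $\iota=0$. By (6.2),
$$\sum_{m>2r}q_me^{\pm im\theta}=\frac r{N^3}\int_0^\infty\frac{(\rho e^{\pm i\theta})^{2r+1}}{1-\rho e^{\pm i\theta}}\,\omega\,dt.$$
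So $\mathcal K$ is holomorphic and $\tilde O(N)$ on the rectangle $1/N<\operatorname{Re}\theta<2\pi-1/N$, $|\operatorname{Im}\theta|<1/r$. This rectangle contains $\theta_i-\theta_j$ for all $0\le j<i<N$.

Finally, $\mathcal R$ is invariant under cyclic shifts of the indices. A shift-invariant linear form vanishes on the subspace $\sum\eta_j=\sum\xi_j=0$. ∎

**End of the proof of Theorem 2.** Let $x$ be the parameter of $P$. By (H), $x\ne0$. By Proposition 7, $|x|\le1/2$ and $d(x)\lesssim1$. Put
$$\varphi(s)=\mathcal R(sx/\|x\|_\sharp)-\mathcal R(0).$$
By Lemma 10, $\varphi$ is holomorphic for $|s|<s_0$, is bounded by $2N^2$, and vanishes to second order at $0$. By Lemmas 8 and 9, $\varphi=\tilde O(N^{-9/2})$ on the real diameter.

Apply the two-constants theorem in each half-disk. The harmonic measure of the semicircle at $s$ is $O(|s|/s_0)$, so $\varphi=\tilde O(N^{-9/2})$ for $|s|\le s_0/\log N$. On this disk the Schwarz lemma gives $\varphi(s)=\tilde O(N^{-9/2}|s|^2)$. If $\|x\|_\sharp\le s_0/\log N$, we conclude that
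$$|\mathcal R(x)-\mathcal R(0)|\lesssim N^{-9/2}\|x\|_\sharp^2\lesssim N^{-9/2}|x|^2+N^{-1/2}\|\Pi h_x\|_*^2.$$
If $\|x\|_\sharp>s_0/\log N$, the same bound follows directly from Lemma 9.

This error is absorbed by (8.1). Both $P$ and $R_N$ are balanced, so
$$S(P)-S(R_N)=F(w_x)-F(w_N)\ge crN^{-4}|x|^2=crN^{-4}\operatorname{dev}(P).$$
This contradicts (H). ∎
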